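\documentclass[11pt]{article}

\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage{sectsty}
\usepackage{hyperref}
\allsectionsfont{\centering}
\setlist[enumerate]{label=(\roman*)}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rmk}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{theoA}{Theorem}
\newtheorem{corA}[theoA]{Corollary}
\renewcommand{\thetheoA}{\Alph{theoA}}
\numberwithin{equation}{section}

\def\G{{\mathbf{G}}}
\def\B{{\mathbf{B}}}
\def\L{{\mathbf{L}}}
\def\M{{\mathbf{M}}}
\def\S{{\mathbf{S}}}
\def\T{{\mathbf{T}}}
\def\c{{\mathbf{C}}}
\def\n{{\mathbf{N}}}
\def\z{{\mathbf{Z}}}
\def\CL{{\mathcal{L}}}
\def\CE{{\mathcal{E}}}
\def\CF{{\mathcal{F}}}
\def\CK{{\mathcal{K}}}
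\def\CO{{\mathcal{O}}}
\def\CX{{\mathcal{X}}}
\def\CY{{\mathcal{Y}}}
\def\Aff{{\mathbb{A}}}
\def\ZZ{{\mathbb{Z}}}
\def\St{{\rm St}}

\title{\huge\bf A Solomon--Tits theorem in non-defining characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Brown complex of a finite reductive group at its defining prime $p$ is a wedge of spheres whose homology is the Steinberg module. At most other primes $\ell$, Rossi has identified the Brown complex with the complex of $e$-split Levi subgroups. We prove that the latter is Cohen--Macaulay over $\ZZ[1/p]$, for every Lie type and every $e$, provided that $q\geq 4^r$, where $r-1$ is its dimension. It follows that the top homology of the Brown complex is a projective $\ell$-adic lattice, a Steinberg module in non-defining characteristic. The proof involves no case analysis and rests on a Lefschetz theorem for the Lang covering.
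\end{abstract}

\section{Introduction}

Let $G$ be a finite group and $\ell$ a prime. The poset $\mathcal{S}_\ell^\star(G)$ of non-trivial $\ell$-subgroups of $G$ gives rise to the Brown complex $\Delta(\mathcal{S}_\ell^\star(G))$. Webb \cite{Web91} showed that its augmented chain complex over $\ZZ_\ell$ is homotopy equivalent to a bounded complex of projective modules, and Symonds \cite{Sym98} proved Webb's conjecture that its orbit space is contractible. The model for these results is a group of Lie type in characteristic $\ell$. There the Brown complex is equivalent to the Tits building \cite{Qui78}, its homology lies in a single degree by the Solomon--Tits theorem, and Webb's complex reduces to one projective module, the Steinberg module.

Now let $\G$ be a connected reductive group in characteristic $p$, with a Frobenius endomorphism $F$ attached to an $\mathbb{F}_q$-structure, and let $\ell\neq p$. Under mild conditions on $\ell$, Rossi \cite{Ros23} proved that the Brown complex of $\G^F$ is equivalent to the complex $\Delta(\CL_e^\star(\G,F))$ of proper $e$-split Levi subgroups, where $e$ is the order of $q$ modulo $\ell$. In \cite{Ros24} he placed this complex in a family indexed by irreducible characters and studied the orbit spaces by means of generalised Harish-Chandra theory. This leaves open the homology of the complex itself. It is expected to be, generically, a wedge of spheres (see the introduction of \cite{Gro23}).

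For $e=1$ the expectation is a theorem of Piterman--Shareshian--Welker \cite{PSW25}, related to earlier work of Quillen \cite[Theorem 12.4]{Qui78} and von Heydebreck \cite{Hey03}. For $e\geq 2$, the results known to us concern particular classical groups. Das \cite{Das95,Das98} studied linear and symplectic groups, mainly with regard to simple connectivity. For unitary groups, the closely related complexes of non-degenerate subspaces and of frames were treated by Devillers--Gramlich--M\"uhlherr \cite{DGM09} and, with rational coefficients, by Piterman--Welker \cite{PW22}. Both obtain the Cohen--Macaulay property when $q$ is large compared with the rank.

Our main result determines the degree of the homology away from $p$, for all types and all $e$. We write $r_e(\G)$ for the multiplicity of the cyclotomic polynomial $\Phi_e$ in the order polynomial of $\G/\z^\circ(\G)$. The complex $\Delta(\CL_e^\star(\G,F))$ has dimension $r_e(\G)-1$.

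\begin{theoA}
\label{thm:Main}
Let $\G^F$ be a finite reductive group over $\mathbb{F}_q$, let $e$ be a positive integer and set $r=r_e(\G)$. If $m\leq r$ is an integer with $q\geq 4^m$, then
\[\widetilde{H}_i\left(\Delta(\CL_e^\star(\G,F));\ZZ[1/p]\right)=0\qquad\text{for all } i\leq m-2.\]
If $q\geq 4^r$, then $\Delta(\CL_e^\star(\G,F))$ is Cohen--Macaulay over $\ZZ[1/p]$.
\end{theoA}

In any fixed degree, the condition on $q$ is thus independent of $\G$ and $e$. Some condition is necessary (see Remark \ref{rmk:Final}). For representation theory, the essential point is that Theorem \ref{thm:Main} excludes $\ell$-torsion, which spectral methods in the style of Garland do not detect. Define the $\ZZ\G^F$-lattice
\[\St_e:=\widetilde{H}_{r-1}\left(\Delta(\CL_e^\star(\G,F));\ZZ\right).\]
It plays the role of the Steinberg module for the primes $\ell$ modulo which $q$ has order $e$. The set of primes $\pi(\G,F)$ appearing below is recalled in Definition \ref{def:Primes}.

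\begin{corA}
\label{cor:Main}
Let $\ell\in\pi(\G,F)$ be prime to $|\z(\G)^F|$, let $e$ be the order of $q$ modulo $\ell$, and assume that $q\geq 4^r$ with $r=r_e(\G)$. Write $\Delta$ for the Brown complex of $\G^F$ at $\ell$.
\begin{enumerate}
\item The reduced homology of $\Delta$ over $\ZZ[1/p]$ is non-zero in degree $r-1$ and zero in all other degrees.
\item The module $\ZZ_\ell\otimes\St_e$ is projective over $\ZZ_\ell\G^F$. The augmented chain complex of $\Delta$ over $\ZZ_\ell$ is equivariantly homotopy equivalent to this module, placed in degree $r-1$.
\item For every subgroup $H\leq\G^F$, the reduced homology of the orbit space $\Delta/H$ over $\ZZ_\ell$ is free and concentrated in degree $r-1$.
\end{enumerate}
\end{corA}

Quillen's conjecture in its rational form, for which a general proof is given in \cite{Ope26}, asserts that some homology group of $\Delta$ is non-zero. Part (i) shows that here exactly one degree contributes.

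We deduce Theorem \ref{thm:Main} from a statement in which $e$ plays no role. It is a homological form of higher generation in the sense of Abels--Holz \cite{AH93}, and its hypothesis can be read off from the root system over the algebraic closure.

\begin{theoA}
\label{thm:Cosets}
Let $\CF$ be a non-empty set of $F$-stable Levi subgroups of $\G$, closed under intersection and all containing a maximal torus $\T$. Let $m\geq 1$ and suppose that every set of at most $m-1$ roots of $(\G,\T)$ is contained in the root system of a member of $\CF$. If $q\geq 4^m$, then the poset of cosets $g\L$, with $g\in\G^F$ and $\L\in\CF$, has no reduced homology over $\ZZ[1/p]$ in degrees $i\leq m-2$.
\end{theoA}

For general $e$, the relevant Levi subgroups cannot be described by a rational building. We therefore regard $\G^F$ as the Galois group of the Lang covering of the variety $\G$. This allows us to use the Bruhat decomposition for a Borel subgroup which is not $F$-stable. The difficulty then lies in the wild ramification of the covering at infinity, and we control it on a suitable toric compactification. The use of affine varieties for large $q$ is inspired by Deligne--Lusztig \cite[Section 9]{DL76}, and the way we apply Artin's vanishing theorem follows Beilinson \cite[Lemma 3.3]{Bei87}. Studying $\G^F$ through the Lang map and simplicial varieties goes back to Quillen and Friedlander (see \cite{Fri82}).

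Our method gives no information on $p$-torsion, nor does it prove simple connectivity. We therefore establish the homological form, away from $p$, of the expectation recalled above. Whether the complex is always a wedge of spheres for large $q$ is not decided here.

In Section \ref{sec:Complexes} we compare the complex of $e$-split Levi subgroups with a poset of cosets. Section \ref{sec:Lefschetz} contains the Lefschetz theorem for the Lang covering, which is applied to unions of Levi subgroups in Section \ref{sec:Unions}. The results stated above are proved in Section \ref{sec:Proofs}.

\section{Simplicial complexes defined by Levi subgroups}
\label{sec:Complexes}

All varieties are defined over an algebraic closure $\mathbb{F}$ of $\mathbb{F}_q$, unless stated otherwise. We fix a finite prime field $\Lambda$ of characteristic different from $p$. A finite poset, or its order complex, is \textit{$n$-acyclic} if its reduced homology over $\Lambda$ vanishes in degrees at most $n$. In particular, $(-1)$-acyclic means non-empty. The join of an $(a-2)$-acyclic and a $(b-2)$-acyclic complex is $(a+b-2)$-acyclic. By the universal coefficient theorem, it suffices to prove the vanishing statements of Theorem \ref{thm:Main} and Theorem \ref{thm:Cosets} over every such $\Lambda$.

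An \textit{$e$-torus} is an $F$-stable torus whose order polynomial is a power of $\Phi_e$. The centralisers of $e$-tori are the \textit{$e$-split Levi subgroups}. Under inclusion they form a poset $\CL_e(\G,F)$, and $\CL_e^\star(\G,F)$ is obtained by removing $\G$. The maximal $e$-tori, called \textit{Sylow $e$-tori}, are conjugate under $\G^F$ \cite[Theorem 3.4]{BM92}. If $\L$ is $e$-split, then the elements of $\CL_e(\G,F)$ strictly below $\L$ form the poset $\CL_e^\star(\L,F)$. We refer to \cite[Section 3.5]{GM20} for these facts.

\begin{defin}
\label{def:Primes}
Let $(\G^*,F^*)$ be dual to $(\G,F)$. The set $\pi(\G,F)$ consists of the odd primes $\ell\neq p$ which are good for $\G$ and divide none of $|\z(\G_{\rm sc})^F|$, $|\z(\G)^F:\z^\circ(\G)^F|$ and $|\z(\G^*)^{F^*}:\z^\circ(\G^*)^{F^*}|$. The prime $3$ is excluded if $(\G,F)$ has a rational component of type ${}^3\mathbf{D}_4$.
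\end{defin}

The poset $\CL_e(\G,F)$ does not change when $\G$ is replaced by $\G/\z^\circ(\G)$. For the rest of this section we assume that $\G$ is semisimple and that $r=r_e(\G)\geq 1$.

Fix a Sylow $e$-torus $\S$ and a maximal torus $\T\geq\S$, and put $N=\n_{\G^F}(\S)$. On the cocharacter lattice $Y(\S)$, the map $F$ acts as $q\varphi$, where $\varphi$ has finite order and characteristic polynomial $\Phi_e^r$. Let $\zeta\in\mathbb{C}$ be a primitive $e$-th root of unity and $V$ the $\zeta$-eigenspace of $\varphi$ in $Y(\S)\otimes\mathbb{C}$. Then $\dim V=r$, and $N$ acts on $V$ as a finite complex reflection group (see \cite{LS99} and \cite[Section 3.5]{GM20}).

By a \textit{flat} we mean the common kernel in $V$ of a set of roots of $(\G,\T)$. For an $e$-split Levi subgroup $\L\geq\S$, let $V_\L$ be the flat defined by the roots of $\L$.

\begin{lem}
\label{lem:Flats}
The map $\L\mapsto V_\L$ is an order-reversing isomorphism from the poset of $e$-split Levi subgroups containing $\S$ to the lattice of flats, and $\dim V_\L=r-r_e(\L)$. An element $n\in N$ lies in $\L$ if and only if it fixes $V_\L$ pointwise. The fixed space of any $n\in N$ is a flat.
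\end{lem}

\begin{proof}
Taking $\zeta$-eigenspaces gives a bijection between the $F$-stable subtori $\S'$ of $\S$ and the subspaces $V'$ of $V$ defined over $\mathbb{Q}(\zeta)$. The space $Y(\S')\otimes\mathbb{C}$ is the sum of the Galois conjugates of $V'$. Hence a root is trivial on $\S'$ exactly when it vanishes on $V'$, and $n\in N$ centralises $\S'$ exactly when it fixes $V'$ pointwise.

For $\L=\c_\G(\S')$, it follows that $V_\L$ is the smallest flat containing $V'$ and that it corresponds to the Sylow $e$-torus of $\z^\circ(\L)$. This gives all but the last assertion. If $V'$ is the fixed space of $n$, then $n\in\L=\c_\G(\S')$. Thus $n$ fixes $V_\L\supseteq V'$ pointwise, and $V'=V_\L$.
\end{proof}

For a family $\CF$ as in Theorem \ref{thm:Cosets}, we denote by $\CY(\CF)$ the set of subvarieties $g\L$ of $\G$, with $g\in\G^F$ and $\L\in\CF$, ordered by inclusion. Let $\CF_e$ be the set of proper $e$-split Levi subgroups containing $\S$. It is closed under intersection, since $\c_\G(\S')\cap\c_\G(\S'')=\c_\G(\S'\S'')$. Writing $\CX=\CL_e^\star(\G,F)$, we have a map of posets
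\[f:\CY(\CF_e)\to\CX,\qquad g\L\mapsto g\L g^{-1}.\]
The characteristic of $\Lambda$ may divide the order of the reflection group on $V$, so the two posets cannot be compared by a transfer argument. We study the fibres of $f$ instead.

\begin{prop}
\label{prop:Fibres}
For $\L\in\CX$ and $d=r-r_e(\L)$, the poset $f^{-1}(\CX_{\geq\L})$ is $(d-2)$-acyclic.
\end{prop}

\begin{proof}
We may assume that $\S\leq\L$. An element of the fibre has the form $\M g$, where $\M\in\CX_{\geq\L}$, $g\in\G^F$ and $g\S g^{-1}\leq\M$. By the conjugacy of Sylow $e$-tori in $\M$, we can choose $g\in N$. So the fibre consists of the cosets $\M n$ with $\M\in\CX_{\geq\L}$ and $n\in N$. To such a coset we attach the non-zero subspace
\[\Gamma_{\M n}=\{(v,n^{-1}v)\mid v\in V_\M\}\subseteq V_\L\times V.\]
By Lemma \ref{lem:Flats}, this is a well-defined order-reversing isomorphism of the fibre onto a poset $Q$ of subspaces, and $Q$ is closed under non-zero intersections. Let $P\subseteq Q$ be the set of non-zero intersections of the maximal members $\Gamma_{\L n}$. Sending an element of $Q$ to the intersection of the maximal members containing it shows that $Q$ is homotopy equivalent to $P$.

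Let $U$ be the complement of $\bigcup_n\Gamma_{\L n}$ in $V_\L\times V$, a complex vector space of dimension $k=d+r$. By the Goresky--MacPherson formula \cite[Part III]{GoM88}, the group $\widetilde{H}_i(P;\Lambda)$ is a direct summand of $\widetilde{H}^{2k-2-i}(U;\Lambda)$. It is the summand attached to the zero subspace; if the latter is not an intersection of the $\Gamma_{\L n}$, then $P$ is a cone.

Since $N$ acts as a reflection group, its orbits on $V$ are separated by $r$ basic invariants $f_1,\dots,f_r$. Hence $U$ is the union of the $r$ affine open sets $\{(v,v')\mid f_j(v)\neq f_j(v')\}$. An affine variety of dimension $k$ has no cohomology above degree $k$, so $U$ has none above degree $k+r-1$ by Mayer--Vietoris. Therefore $\widetilde{H}_i(P;\Lambda)=0$ when $2k-2-i>k+r-1$, that is, when $i\leq d-2$.
\end{proof}

\section{A Lefschetz theorem for the Lang covering}
\label{sec:Lefschetz}

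From now on $\G$ is again an arbitrary connected reductive group. We use \'etale cohomology of constructible sheaves of $\Lambda$-vector spaces and omit Tate twists. For a closed subset $Z$ of a variety $X$, with open complement $j:X\setminus Z\to X$, we put $H^i(X,Z;\CE)=H^i(X,j_!j^*\CE)$. We denote Verdier duality by $\mathbb{D}$. It commutes with exterior products, and $H^i(X,\CK)$ is dual to $H^{-i}_c(X,\mathbb{D}\CK)$ (see \cite{BBD82}). We also need Artin's theorem: a constructible sheaf on an affine variety of dimension $m$ has no cohomology above degree $m$ \cite[Expos\'e XIV]{SGA4}.

The Lang map $g\mapsto g^{-1}F(g)$ is a finite \'etale covering of $\G$, and a torsor under left multiplication by $\G^F$. We call \textit{Lang sheaf} any locally constant sheaf on $\G$ associated with this torsor and a finite-dimensional $\Lambda\G^F$-module. The dual of a Lang sheaf is a Lang sheaf. By a \textit{root homomorphism} we mean an isomorphism from $\mathbb{G}_{\rm a}$ onto a root subgroup of $\G$ relative to some maximal torus. No compatibility with $F$ is required. The aim of this section is the following result.

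\begin{prop}
\label{prop:Lefschetz}
Let $x_1,\dots,x_m$ be root homomorphisms, let $h\in\G$ and define
\[\phi:\Aff^m\to\G,\qquad\phi(t)=x_1(t_1)\cdots x_m(t_m)h.\]
Let $D\subset\Aff^m$ be the union of the coordinate hyperplanes. If $q\geq 4^m$, then $H^i(\Aff^m,D;\phi^*\CE)=0$ for every Lang sheaf $\CE$ and every $i<m$.
\end{prop}

We begin with some estimates. Let $K\supseteq\mathbb{F}$ be a field with a discrete valuation $\nu$ and valuation ring $\CO$. Fix an $\mathbb{F}_q$-rational basis of the Lie algebra of $\G$. For $a\in\G(K)$, let $\|a\|$ be the maximum of $-\nu(b)$ over the matrix entries $b$ of ${\rm Ad}(a)$. Then $\|a\|\geq 0$, with equality on $\G(\CO)$, and
\[\|aa'\|\leq\|a\|+\|a'\|,\qquad\|F(a)\|=q\|a\|.\]

\begin{lem}
\label{lem:Estimates}
Let $x$ be a root homomorphism, $t\in K$ and $a\in\G(K)$.
\begin{enumerate}
\item We have $\|x(t)\|\leq 3\max(0,-\nu(t))$.
\item If $\nu(t)>0$ and $\nu(t)\geq\|a\|$, then $ax(t)a^{-1}\in\G(\CO)$.
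\end{enumerate}
\end{lem}

\begin{proof}
Root strings have at most four terms, so the entries of ${\rm Ad}(x(t))$ are polynomials in $t$ of degree at most $3$. This gives (i).

For (ii) we may assume that $K$ is complete. Let $\T$ be a maximal torus of $\G$. By the Cartan decomposition \cite[4.4.3]{BT72}, we can write $a=k_1sk_2$ with $k_1,k_2\in\G(\CO)$ and $s\in\T(K)$. Then $\nu(\beta(s))\geq-\|a\|$ for every root $\beta$. The element $k_2x(t)k_2^{-1}$ is congruent to $1$ modulo $t\CO$. It therefore lies in the big cell, and is a product of an element of $\T(\CO)$ and of root elements $x_\beta(b)$ with $\nu(b)\geq\nu(t)$. Each of these factors remains in $\G(\CO)$ after conjugation by $s$.
\end{proof}

Next, we construct a compactification of $\Aff^m$, for $m\geq 1$. Let $\epsilon_1,\dots,\epsilon_m$ be the standard basis of $\ZZ^m$ and define $v_j=\sum_iv_{ji}\epsilon_i$ by
\begin{equation}
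\label{eq:Rays}
v_{ji}=\begin{cases}3&\text{if } i<j,\\-(q-1)&\text{if } i=j,\\3q&\text{if } i>j.\end{cases}
\end{equation}
For $I\subseteq\{1,\dots,m\}$, let $\sigma_I$ be the cone spanned by the $\epsilon_i$ with $i\in I$ and the $v_j$ with $j\notin I$.

\begin{lem}
\label{lem:Fan}
If $q\geq 4^m$, then the $\sigma_I$ are the maximal cones of a complete simplicial fan in $\mathbb{R}^m$.
\end{lem}

\begin{proof}
Let $\Theta:\mathbb{R}^m\to\mathbb{R}^m$ be the map which is linear on each orthant, fixes each $\epsilon_j$ and sends $-\epsilon_j$ to $v_j/(q-1)$. It takes the orthants to the cones $\sigma_I$, so it is enough to show that $\Theta$ is bijective. We have $\Theta(z)=z+Cz^-$, where $z^-_j=\max(0,-z_j)$ and $C$ is the matrix with zero diagonal and $C_{ij}=v_{ji}/(q-1)$ for $i\neq j$. Put $\theta=q^{1/m}\geq 4$. For every $i$,
\[\sum_jC_{ij}\theta^{j-i}=\frac{3}{q-1}\left(\theta+\theta^2+\dots+\theta^{m-1}\right)<\frac{3}{\theta-1}\leq 1.\]
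Thus $z\mapsto Cz^-$ is a contraction for the norm $\max_j|z_j|\theta^{-j}$, and $\Theta$ is bijective by Banach's fixed point theorem.
\end{proof}

Assume that $q\geq 4^m$ and let $X$ be the complete toric variety of this fan. The cone spanned by the $\epsilon_i$ gives an open embedding $\iota:\Aff^m\to X$. If $\overline{D}$ is the closure of $D$, then $X\setminus\overline{D}$ is the toric variety of the single cone $\sigma_\emptyset$. In particular, it is affine.

We describe $X$ near $\overline{D}$. Fix $I$ and let $X_I\subseteq X$ be the affine chart of $\sigma_I$. Let $A$ be an affine space with coordinates $z_1,\dots,z_m$. The chosen generators of $\sigma_I$ define a finite surjective toric morphism $A\to X_I$, given by
\begin{equation}
\label{eq:Chart}
t_i=z_i\prod_{j\notin I}z_j^{v_{ji}}\quad(i\in I),\qquad\qquad t_i=\prod_{j\notin I}z_j^{v_{ji}}\quad(i\notin I).
\end{equation}
The preimage of $\overline{D}$ is the union of the hyperplanes $z_i=0$ with $i\in I$. The preimage of $\Aff^m$ is the open set $A^\circ$ where $y=\prod_{j\notin I}z_j$ is invertible. After a change of coordinates, $A^\circ\to X_I\cap\Aff^m$ is the product of the identity of $\Aff^I$ with an isogeny of tori.

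The next lemma says that the Lang covering is constant in the directions normal to $\overline{D}$, including at the points at infinity.

\begin{lem}
\label{lem:Constancy}
Let $i\in I$, let $c$ be a closed point of $A$ with $z_i(c)=0$, and let $R$ be the henselisation of the local ring of $A$ at $c$. Let $t'$ be obtained from $t=(t_1,\dots,t_m)$ by replacing $t_i$ with $0$. Then the pullbacks of the Lang covering along $\phi(t)$ and $\phi(t')$ are isomorphic $\G^F$-torsors over $R[1/y]$.
\end{lem}

\begin{proof}
Call these torsors $P$ and $P'$ respectively, and let $R'$ be the normalisation of $R$ in $P'$. It is finite over $R$ and a product of normal henselian local domains, and $P'={\rm Spec}\,R'[1/y]$. There is a tautological element $g\in\G(R'[1/y])$ with $F(g)=g\phi(t')$. Set
\[\delta=g\phi(t)F(g)^{-1}=ax_i(t_i)a^{-1},\qquad\text{where } a=gx_1(t_1)\cdots x_{i-1}(t_{i-1}).\]

We claim that $\delta\in\G(R')$. By normality, it suffices to check that $\delta$ is integral for the valuation $\nu$ of each height one prime of $R'$ containing $y$. Such a prime lies over $z_jR$ for some $j\notin I$; in particular $j\neq i$. Put $n=\nu(z_j)>0$. By \eqref{eq:Chart} we have $\nu(t_k)=nv_{jk}$ for every $k$. Thus $\nu(t_j)=-(q-1)n$, and all other $t_k$ are integral. Lemma \ref{lem:Estimates} (i) now gives
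\[q\|g\|=\|g\phi(t')\|\leq\|g\|+3(q-1)n,\]
so that $\|g\|\leq 3n$. If $i<j$, the factor $x_j(t_j)$ does not occur in $a$, and $\|a\|\leq 3n$. If $i>j$, then $\|a\|\leq 3n+3(q-1)n=3qn$. In both cases $\|a\|\leq nv_{ji}=\nu(t_i)$ by \eqref{eq:Rays}, and the claim follows from Lemma \ref{lem:Estimates} (ii).

Each maximal ideal of $R'$ contains a height one prime lying over $z_iR$. Such a prime does not contain $y$, and $t_i$ vanishes at it, so $\delta$ is trivial modulo it. Hence $\delta\equiv 1$ modulo the Jacobson radical of $R'$. The Lang map is \'etale, so by Hensel's lemma there is a unique $u\in\G(R')$ with $u\equiv 1$ modulo the radical and $u^{-1}F(u)=\delta$. Then
\[F(ug)=u\delta F(g)=ug\phi(t),\]
and so $ug$ defines a morphism $P'\to P$. An element $\gamma\in\G^F$ acts on $R'$ by sending $g$ to $\gamma g$, and hence $\delta$ to $\gamma\delta\gamma^{-1}$. By uniqueness it sends $u$ to $\gamma u\gamma^{-1}$, and therefore $ug$ to $\gamma ug$. The morphism is thus equivariant, and so it is an isomorphism of torsors.
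\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Lefschetz}]
We may assume that $m\geq 1$. Let $\mathcal{M}$ be the restriction of $\phi^*\CE$ to the torus $\Aff^m\setminus D$, and let $\mathcal{G}$ be its extension by zero to $\Aff^m$. We claim that $R\iota_*\mathcal{G}$ vanishes on $\overline{D}$.

Work in a chart $X_I$. Let $\mathcal{G}_A$ be the pullback of $\mathcal{G}$ to $A^\circ$ and $\iota_A:A^\circ\to A$ the inclusion. The morphism $A\to X_I$ is finite, and over $\Aff^m$ it is a Galois \'etale covering up to a universal homeomorphism. By the Hochschild--Serre spectral sequence, it is therefore enough to show that $R\iota_{A*}\mathcal{G}_A$ has zero stalk at each point $c$ as in Lemma \ref{lem:Constancy}. This stalk is the cohomology of $\mathcal{G}_A$ on ${\rm Spec}\,R[1/y]$. By that lemma, it does not change if we use $\phi(t')$ in place of $\phi(t)$, while still extending by zero from the same torus.

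Now $t'$ does not involve $z_i$. Write $A=\Aff^1\times A'$, where $z_i$ is the coordinate on $\Aff^1$, and let $j:\Aff^1\setminus\{0\}\to\Aff^1$ and $\iota':\{y\neq 0\}\to A'$ be the inclusions. The modified sheaf has the form $j_!\Lambda\boxtimes\mathcal{H}$. By smooth base change and the exact sequence $0\to j_!\Lambda\to\Lambda\to\Lambda_{\{0\}}\to 0$, its direct image is $j_!\Lambda\boxtimes R\iota'_*\mathcal{H}$. This vanishes where $z_i=0$, and the claim is proved.

Let $\kappa$ be the inclusion of the torus in $X\setminus\overline{D}$. Since $X$ is complete, the claim gives
\[H^i(\Aff^m,D;\phi^*\CE)=H^i(X,R\iota_*\mathcal{G})=H^i_c(X\setminus\overline{D},R\kappa_*\mathcal{M}).\]
The last group is dual to $H^{2m-i}(X\setminus\overline{D},\kappa_!\mathcal{M}^\vee)$. As $X\setminus\overline{D}$ is affine of dimension $m$, it vanishes for $i<m$ by Artin's theorem.
\end{proof}

\section{The cohomology of a union of Levi subgroups}
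\label{sec:Unions}

We now pass from products of root subgroups to the whole group. Let $\T$ be a maximal torus of $\G$ with root system $\Phi$ and Weyl group $W$. For a Levi subgroup $\L\geq\T$, we write $\Phi_\L$ and $W_\L$ for the corresponding objects of $\L$. None of these subgroups needs to be $F$-stable in this section.

\begin{prop}
\label{prop:Unions}
Let $m\geq 1$ and let $\CF$ be a set of Levi subgroups containing $\T$. Suppose that every subset of $\Phi$ with at most $m-1$ elements lies in $\Phi_\L$ for some $\L\in\CF$, and let $Z$ be the union of the members of $\CF$. If $q\geq 4^m$, then $H^i(\G,Z;\CE)=0$ for every Lang sheaf $\CE$ and every $i<m$.
\end{prop}

\begin{proof}
For a locally closed subset $O$, write $\Lambda_O$ for the constant sheaf on $O$ extended by zero, and set $\CK=\mathbb{D}\Lambda_{\G\setminus Z}$. By duality, we must show that $R\Gamma_c(\G,\CK\otimes\CE)$ is concentrated in degrees at most $-m$ for every Lang sheaf $\CE$. Let $\B$ and $\B^-$ be opposite Borel subgroups containing $\T$. The cells $C_w=\B^-w\B$ stratify $\G$, so it suffices to prove the same bound for each $R\Gamma_c(C_w,\CK\otimes\CE)$. Fix $w\in W$ and a representative $\dot{w}$.

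\textit{Step 1: coordinates near $C_w$.} For fixed orderings of the negative and of the positive roots, the map
\[(t,s)\mapsto\dot{w}\cdot\prod_{\alpha<0}x_\alpha(t_\alpha)\cdot\prod_{\alpha>0}x_\alpha(t_\alpha)\cdot s\]
identifies $\Aff^\Phi\times\T$ with the open set $\Omega=\dot{w}\B^-\B$. The cell $C_w$ is the closed subset of $\Omega$ where $t_\alpha=0$ for all $\alpha$ in $N_w=\{\alpha<0\mid w\alpha>0\}$. Let $\L\in\CF$. The Bruhat decomposition of $\L$ shows that $\L$ does not meet $C_w$ if $w\notin W_\L$. It also shows that, if $w\in W_\L$, then $\L\cap\Omega$ is given by $t_\alpha=0$ for all $\alpha\notin\Phi_\L$.

Let $\rho$ be the rank of $w-1$ on $\mathbb{Q}\Phi$ and $\Psi$ the set of roots lying in its image. The pointwise stabiliser of the fixed space of $w$ is generated by reflections, so $w$ belongs to the Weyl group of $\Psi$ and $\Psi$ has rank $\rho$. Since $\Phi_\L=\Phi\cap\mathbb{Q}\Phi_\L$, we have $w\in W_\L$ if and only if $\Psi\subseteq\Phi_\L$. Moreover, $|N_w\cap\Psi|$ is the length of $w$ in the Weyl group of $\Psi$. As $w$ is not a product of fewer than $\rho$ reflections, we obtain
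\begin{equation}
\label{eq:Length}
|N_w\cap\Psi|\geq\rho.
\end{equation}

\textit{Step 2: a filtration of $\CK$.} In a neighbourhood of $C_w$, the set $Z$ agrees with the union of those $\L\in\CF$ for which $\Psi\subseteq\Phi_\L$. The complement of this union in $\Omega$ is partitioned into the sets
\[O_I=\left\{(t,s)\;\middle|\;\text{for }\alpha\notin\Psi,\ t_\alpha\neq 0\text{ if and only if }\alpha\in I\right\},\]
where $I$ runs over the subsets of $\Phi\setminus\Psi$ such that $\Psi\cup I$ lies in no $\Phi_\L$ with $\L\in\CF$. For such an $I$, the union of $I$ with a basis of $\Psi$ also lies in no $\Phi_\L$. Our hypothesis thus gives
\begin{equation}
\label{eq:Size}
\rho+|I|\geq m.
\end{equation}
Near $C_w$, the complex $\CK$ is an iterated extension of the complexes $\mathbb{D}\Lambda_{O_I}$, and we may replace it by one of them. We have
\[\mathbb{D}\Lambda_{O_I}=\left(\boxtimes_{\alpha\in\Phi}\,\CK_\alpha\right)\boxtimes\Lambda[2\dim\T],\qquad\CK_\alpha=\begin{cases}\Lambda[2]&\text{if }\alpha\in\Psi,\\Rj_*\Lambda[2]&\text{if }\alpha\in I,\\\Lambda_{\{0\}}&\text{otherwise,}\end{cases}\]
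where $j:\Aff^1\setminus\{0\}\to\Aff^1$ is the inclusion. The cohomology sheaves of $Rj_*\Lambda[2]$ are $\Lambda$ in degree $-2$ and $\Lambda_{\{0\}}$ in degree $-1$.

\textit{Step 3: counting degrees.} On restricting to $C_w$, each factor $\CK_\alpha$ with $\alpha\in N_w$ is replaced by its stalk at $0$. By \eqref{eq:Length}, the tensor product of these stalks is a complex of vector spaces in degrees at most $-b$, where $b=\rho+|I\cap N_w|$. By \eqref{eq:Size}, we can choose $J\subseteq I\setminus N_w$ with $|J|=\max(0,m-b)$.

Write $C_w=\Aff^J\times C'$, and let $\pi:C_w\to C'$ be the projection. Let $\CK_J$ be the exterior product of the $\CK_\alpha$ with $\alpha\in J$, pulled back to $C_w$, and let $\CK'$ be the exterior product of the factors belonging to $C'$. By the projection formula, it remains to show that
\begin{equation}
\label{eq:Remaining}
R\Gamma_c\left(C',\CK'\otimes R\pi_!(\CK_J\otimes\CE)\right)
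\end{equation}
lies in degrees at most $-|J|$.

Each fibre of $\pi$ is embedded in $\G$ by a product of $|J|$ root homomorphisms interspersed with constants. Moving the constants to the right by conjugation gives a map as in Proposition \ref{prop:Lefschetz}, and $|J|\leq m$. That proposition, duality and proper base change show that $R\pi_!(\CK_J\otimes\CE)$ lies in degrees at most $-|J|$.

Finally, the cohomology sheaf $\mathcal{H}^{-k}(\CK')$ has support of dimension at most $k/2$ for every $k$, because this holds for each factor of $\CK'$. A sheaf with such a support has no compactly supported cohomology above degree $k$. Hence \eqref{eq:Remaining} lies in degrees at most $-|J|$, as required.
\end{proof}

\section{Proof of Theorem \ref{thm:Main} and Theorem \ref{thm:Cosets}}
\label{sec:Proofs}

Proposition \ref{prop:Unions} compares $\G$ with the union of the cosets $g\L$, for $g\in\G^F$ and $\L\in\CF$. To isolate the combinatorics of this union, we have to remove the cohomology of the cosets themselves. For a non-empty variety $Y$, let $EY$ be the simplicial variety with $Y^{n+1}$ in degree $n$, whose face and degeneracy maps omit and repeat coordinates. Any point of $Y$ gives a simplicial contraction of $EY$, so $EY$ has the cohomology of a point. We refer to \cite{Fri82} for the \'etale cohomology of simplicial varieties.

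\begin{proof}[Proof of Theorem \ref{thm:Cosets}]
Write $\CY=\CY(\CF)$. If $g\L\cap g'\L'$ is non-empty, then it is an $F$-stable coset of the connected group $\L\cap\L'\in\CF$. By Lang's theorem it contains a rational point. Hence $\CY$ is closed under non-empty intersections.

Let $Z_\bullet\subseteq E\G$ be the union of the $EY$ with $Y\in\CY$. This is a finite closed covering, and each of its non-empty intersections has the cohomology of a point. By the Mayer--Vietoris spectral sequence, $H^*(Z_\bullet;\Lambda)$ is the cohomology of the nerve of the covering. The covering of $\Delta(\CY)$ by the cones $\Delta(\CY_{\leq Y})$ has the same nerve, and its non-empty intersections are again cones. Therefore
\begin{equation}
\label{eq:Nerve}
H^*(Z_\bullet;\Lambda)\cong H^*(\Delta(\CY);\Lambda).
\end{equation}

For $n\geq 0$, consider the finite \'etale morphism
\[\psi:\G^{n+1}\to\G^{n+1},\qquad(g_0,\dots,g_n)\mapsto\left(g_0^{-1}F(g_0),\,g_0^{-1}g_1,\dots,\,g_0^{-1}g_n\right).\]
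It is the pullback of the Lang covering of $\G$ along the first projection, so $\psi_*\Lambda$ is a Lang sheaf on the reductive group $\G^{n+1}$. By Lang's theorem, $g_0^{-1}F(g_0)\in\L$ if and only if $g_0\in\G^F\L$. It follows that $Z_n$ is the preimage under $\psi$ of $\bigcup_{\L\in\CF}\L^{n+1}$.

Any set of at most $m-1$ roots of $\G^{n+1}$ is contained in the root system of one of the Levi subgroups $\L^{n+1}$. The bound on $q$ in Proposition \ref{prop:Unions} does not depend on the group, and so
\[H^i(\G^{n+1},Z_n;\Lambda)=H^i\Big(\G^{n+1},\bigcup_{\L\in\CF}\L^{n+1};\psi_*\Lambda\Big)=0\]
for all $i<m$ and all $n\geq 0$. These groups form the first page of a spectral sequence converging to $H^{n+i}(E\G,Z_\bullet;\Lambda)$. Hence $H^k(E\G,Z_\bullet;\Lambda)=0$ for $k<m$. Since $E\G$ has the cohomology of a point, the long exact sequence of the pair and \eqref{eq:Nerve} show that $\CY$ is $(m-2)$-acyclic.
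\end{proof}

Together with Proposition \ref{prop:Fibres}, this yields our main result.

\begin{proof}[Proof of Theorem \ref{thm:Main}]
We argue by induction on $r$. We may assume that $m\geq 1$ and that $\G$ is semisimple, and we use the notation of Section \ref{sec:Complexes}. Since $\dim V=r\geq m$, any set of at most $m-1$ roots vanishes on a non-zero flat. By Lemma \ref{lem:Flats}, it lies in the root system of a member of $\CF_e$. Thus $\CY=\CY(\CF_e)$ is $(m-2)$-acyclic by Theorem \ref{thm:Cosets}.

Extend the orders of $\CX$ and $\CY$ to the disjoint union $\mathcal{C}=\CX\sqcup\CY$ by declaring that $\L<Y$ whenever $\L\leq f(Y)$. The map $f$ retracts $\mathcal{C}$ onto $\CX$, and this retraction is a homotopy equivalence because $f(Y)<Y$. We build $\mathcal{C}$ from $\CY$ by adding the elements of $\CX$ one at a time, in order of increasing dimension. Adding $\L$ attaches a cone over the join
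\[\Delta(\CL_e^\star(\L,F))*\Delta(f^{-1}(\CX_{\geq\L})).\]
By induction, the first factor is $(\min(m,r_e(\L))-2)$-acyclic. By Proposition \ref{prop:Fibres}, the second is $(r-r_e(\L)-2)$-acyclic. Since
\[\min(m,r_e(\L))+r-r_e(\L)\geq m,\]
the join is $(m-2)$-acyclic. Each step therefore preserves $(m-2)$-acyclicity, and the first assertion follows.

Assume now that $q\geq 4^r$. By Lemma \ref{lem:Flats}, the complex $\Delta(\CX)$ is pure of dimension $r-1$. The link of a non-empty chain with least element $\L$ is the join of $\Delta(\CL_e^\star(\L,F))$ with open intervals in the lattice of flats. By the first assertion, $\Delta(\CX)$ and $\Delta(\CL_e^\star(\L,F))$ have reduced homology over $\ZZ[1/p]$ only in their top degree. The same holds for open intervals in a geometric lattice \cite{Fol66}. Hence $\Delta(\CX)$ is Cohen--Macaulay over $\ZZ[1/p]$.
\end{proof}

It remains to derive the consequences for the Brown complex.

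\begin{proof}[Proof of Corollary \ref{cor:Main}]
Under our assumptions on $\ell$, \cite[Theorem A]{Ros23} provides a $\G^F$-homotopy equivalence between $\Delta$ and $\Delta(\CL_e^\star(\G,F))$. The vanishing in (i) then follows from Theorem \ref{thm:Main}.

For the non-vanishing we may assume that $r\geq 1$, so that $q\geq 4$. Let $\L$ be a proper $F$-stable Levi subgroup and write $|\G^F:\L^F|_p=q^k$. Then $k\geq 1$ is the greatest length of a minimal coset representative for a standard parabolic subgroup of $W$ conjugate to $W_\L$. All these representatives lie below the longest one in the Bruhat order, and hence
\[|\n_{\G^F}(\L):\L^F|\leq|W:W_\L|\leq 2^k<q^k.\]
Thus $p$ divides $|\G^F:\n_{\G^F}(\L)|$, and so it divides the size of every orbit of non-empty chains in $\CL_e^\star(\G,F)$. The reduced Euler characteristic is therefore congruent to $-1$ modulo $p$. This shows that $\St_e\neq 0$.

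By Webb's theorem \cite[Theorem 2.7.1]{Web91}, the augmented chain complex of $\Delta$ over $\ZZ_\ell$ is equivariantly homotopy equivalent to a bounded complex $P_\bullet$ of finitely generated projective $\ZZ_\ell\G^F$-modules. By (i), the only homology of $P_\bullet$ is $\ZZ_\ell\otimes\St_e$, in degree $r-1$. This module therefore has finite projective dimension. It is free over $\ZZ_\ell$, being the top homology of a simplicial complex, and a $\ZZ_\ell\G^F$-lattice of finite projective dimension is projective. Consequently $P_\bullet$ is homotopy equivalent to its homology, which proves (ii).

The augmented cellular chain complex of $\Delta/H$ is obtained from that of $\Delta$ by taking $H$-coinvariants. The coinvariants of a projective module are free over $\ZZ_\ell$, so (iii) follows from (ii).
\end{proof}

\begin{rmk}
\label{rmk:Final}
If $\G$ has no factor of type $\mathbf{G}_2$, then $3$ can be replaced by $2$ in Lemma \ref{lem:Estimates} and in \eqref{eq:Rays}. All our results then hold with $3^m$ and $3^r$ in place of $4^m$ and $4^r$. The condition on $q$ cannot be removed altogether. For $\G^F={\rm SU}_3(2)$ and $e=2$ we have $r=2$, and the proper $2$-split Levi subgroups correspond to the twelve non-isotropic points and the four orthogonal frames of the natural module. Each such point lies in exactly one frame, so the complex is disconnected.
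\end{rmk}

\end{document}
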